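\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\As}{\mathbf{A}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\oK}{\overline{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SO}{SO}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Surfaces dominated by Enriques surfaces]{The surfaces dominated by an Enriques surface over a number field}
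\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K$ be a number field. Order the Enriques surfaces in Horikawa's family over $K$ by height. We show that for a set of density one, every complex surface dominated by such a surface $Y$ is either rational or birational to $Y$. The degrees of the dominant rational self-maps of $Y$ are exactly the odd squares.

As a consequence, a very general complex Enriques surface neither dominates nor is dominated by another Enriques surface, although it is Hodge isogenous to infinitely many of them.
\end{abstract}
\maketitle

\section{Introduction}
Let $Y$ be a complex projective surface. The L\"uroth problem for $Y$ asks for the surfaces $S$ which admit a dominant rational map $Y\dashrightarrow S$. Castelnuovo solved it for rational $Y$. For a very general surface of degree at least $5$ in $\Ps^3$, Lee and Pirola \cite{LP}, following work of Guerra and Pirola \cite{GP}, proved that $S$ is rational or birational to $Y$.

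In Kodaira dimension zero Hodge theory leaves infinitely many candidates for $S$, and one has to decide which isogenies of Hodge structures come from rational maps. Inose \cite{Ino} showed that isogenous K3 surfaces of Picard number $20$ dominate each other; see \cite{Nik,Ma} for other K3 surfaces of large Picard number. Very general K3 surfaces are studied in \cite{Ded,Che,KK}, and the question whether they have self-maps of degree greater than one is listed as open in \cite[Problem 8]{JS}. Enriques surfaces always have such self-maps, because they are elliptic. To our knowledge the surfaces dominated by an Enriques surface had not been determined, even for a very general one.

In this paper we solve this problem for almost all Enriques surfaces in Horikawa's family over a number field. Consider the polynomials
\[ F=\sum_{\substack{0\leq i,j\leq 4\\ i+j \text{ even}}} a_{ij}x^iy^j. \]
Up to scaling they form a $\Ps^{12}$. If $F$ defines a smooth curve of bidegree $(4,4)$, then the double cover $X_F:t^2=F$ of $\Ps^1\times\Ps^1$ is a K3 surface, and its quotient $Y_F$ by $\iota(x,y,t)=(-x,-y,-t)$ is an Enriques surface. A general Enriques surface is of this form \cite{Hor}. Densities in $\Ps^{12}(K)$ are taken with respect to the usual height.

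\begin{theorem}\label{thmMain}
Let $K\subset\C$ be a number field. For $F$ in a subset of $\Ps^{12}(K)$ of density one, the complex surface $Y=Y_F$ has the following properties.
\begin{enumerate}
\item Every complex surface dominated by $Y$ is rational or birational to $Y$.
\item The degrees of the dominant rational maps $Y\dashrightarrow Y$ are exactly the squares of the odd integers.
\end{enumerate}
\end{theorem}

The targets and the maps need not be defined over $K$, and there is no bound on the degree.

\begin{corollary}\label{corFields}
Let $Y$ be as in Theorem~\ref{thmMain}. Then every field between $\C$ and $\C(Y)$ is purely transcendental over $\C$ or isomorphic to $\C(Y)$ over $\C$.
\end{corollary}

\begin{corollary}\label{corGeneral}
Let $Y$ be a very general complex Enriques surface. Then $Y$ has both properties of Theorem~\ref{thmMain}. Moreover, every Enriques surface which dominates $Y$ is isomorphic to $Y$.
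\end{corollary}

Our obstruction comes from the primes modulo which $\iota$ acquires a fixed point, so that $Y$ degenerates to a Coble surface. As in the ``going down'' theorem of Reichstein--Youssin and Koll\'ar--Szab\'o \cite{RY}, the fixed point is inherited by every Enriques surface $Y'$ dominated by $Y$. This forces a class of square $-2$ in the cohomology of $Y'$, which is a condition on the integral lattice and not only on its isogeny class. We impose this condition at all conjugates of such a prime. By Hilbert irreducibility, in the forms due to Serre \cite{Ser} and Zywina \cite{Zyw}, there are enough conjugates to determine the lattice of $Y'$. Large Galois images are also used by Masser and Zannier \cite{MZ} to control a whole isogeny class for almost all members of a family, with a different obstruction.

Section~\ref{secFam} deals with the monodromy of Horikawa's family and produces the primes of bad reduction that we need. In Section~\ref{secMaps} we derive the obstruction and prove the results stated above.

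\section{Families of Enriques surfaces}\label{secFam}
For the standard facts on K3 surfaces and Enriques surfaces we refer to \cite[Chapter VIII]{BHPV}.

\begin{notation}
Let $Y=X/\iota$ be a complex Enriques surface with K3 cover $X$. The invariant part of $H^2(X,\Z)$ consists of algebraic classes and is isometric to $N_0=U(2)\oplus E_8(2)$, where $E_8$ is negative definite. Its orthogonal complement $N(Y)$ contains the transcendental lattice $T(X)$ and is isometric to
\[ N=U\oplus N_0. \]
By the Torelli theorem \cite{Hor,Nam}, two Enriques surfaces $Y,Y'$ are isomorphic if there is a Hodge isometry $N(Y')\cong N(Y)$.

A subscript $\ell$ on a lattice denotes the tensor product with $\Z_\ell$. A \emph{root} is a vector of square $-2$. Let $e_1,e_2$ be the standard basis of $U$. For $u\in N_0$ and $i=1,2$ we have the Eichler transvection
\[ E_i(u):\ v\mapsto v+(v,u)e_i-(v,e_i)u-\tfrac12(u,u)(v,e_i)e_i. \]
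The map $u\mapsto E_i(u)$ is a homomorphism. Its image lies in the normal subgroup $\widetilde{\Or}{}^+(N)$ of isometries which act trivially on $N^\vee/N$ and preserve both components of the period domain. Finally, set
\[ R=\Z(e_1-e_2)\oplus\Z(e_1+e_2)\oplus N_0,\qquad \la u,v\ra=\tfrac12(u,v). \]
\end{notation}

The passage from $N$ to a unimodular lattice is due to Allcock \cite{All}.

\begin{lemma}\label{lemRoots}
\begin{enumerate}
\item Every root of $N_\ell$ lies in $R_\ell$. The $\widetilde{\Or}{}^+(N)$-orbit of any root of $N$ spans $R$.
\item The form $\la\,,\ra$ is unimodular on $R$. For odd $\ell$ we have $N_\ell=R_\ell$, and $N_2=R_2+\Z_2\cdot\frac12\chi$ for any characteristic vector $\chi$ of $R_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
All squares in $N_0$ are divisible by $4$. So if $\alpha e_1+\beta e_2+u$ is a root of $N_2$, then $\alpha\beta$ is odd and the root lies in $R_2$. Since $R$ has index $2$ in $N$, this gives the first assertion.

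All roots of $N$ are equivalent under $\Or(N)$ \cite{Nam,All}, so it suffices to consider the orbit of $\delta=e_1-e_2$. We have $E_1(u)\delta-\delta=u+\frac12(u,u)e_1$. As $N_0$ is spanned by isotropic vectors, the span of the orbit contains $N_0$. Taking $(u,u)=-4$ we see that it contains $2e_1$. Hence it equals $R$.

Part (2) follows from the definition of $R$, since $2e_1$ is characteristic.
\end{proof}

In particular the roots of $N(Y)$ span a sublattice $R(Y)$ isometric to $R$.

\begin{notation}
Let $\As^{12}\subset\Ps^{12}$ be the chart $a_{22}=1$, and let $\cB\subset\As^{12}$ be the open set where the curve $F=0$ is smooth. For $b\in\cB$ we write $X_b$ and $Y_b$ for the corresponding surfaces. We identify $N$ with $N(Y_b)$ at a very general base point, and let $\Gamma\subset\Or(N)$ be the monodromy group.

The involution $(x,y)\mapsto(-x,-y)$ has four fixed points. The curve $F=0$ passes through one of them exactly on the hyperplanes $a_{00}=0$, $a_{04}=0$, $a_{40}=0$ and $a_{44}=0$. Let $H$ be one of these. Let $H^\circ\subset H$ be the locus where the only singularity of the curve is a node at this fixed point. By Bertini's theorem $H^\circ$ is dense in $H$.

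Over $H^\circ$ the surface $X_F$ has a single node, at which $\iota$ acts by $-1$ on the three local coordinates. So $\iota$ is antipodal on the vanishing sphere. A path from the base point to a punctured tubular neighbourhood of $H^\circ$ therefore gives a vanishing cycle $\pm\delta$, which is a root of $N$. It also gives a subgroup $\Gamma_\delta\subset\Gamma$ preserving $\pm\delta$, namely the image of the fundamental group of this neighbourhood. Let $\Delta$ be the set of all vanishing cycles obtained from the four hyperplanes.
\end{notation}

\begin{proposition}\label{prpMon}
The group $\Gamma$ has finite index in $\Or(N)$, the image of $\Gamma_\delta$ has finite index in $\Or(\delta^\perp)$, and $\Delta$ spans $R$.
\end{proposition}
\begin{proof}
The (resolved) K3 surface, together with $\iota$ and its two pencils, determines $F$ up to scaling and up to substitutions
\begin{equation}\label{eqSub} x\mapsto\lambda x^{\pm1},\qquad y\mapsto\mu y^{\pm1}. \end{equation}
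A K3 surface has only countably many line bundles and automorphisms. So the fibers of the period maps of $\cB$ and of $H^\circ$ have dimension at most $2$. These varieties have dimension $12$ and $11$, while the period domains of $N$ and $\delta^\perp$ have dimension $10$ and $9$. After adding a level structure the period maps are algebraic \cite{Bor}, and hence they are dominant. A dominant morphism of smooth varieties has image of finite index on fundamental groups. This proves the first two assertions.

By Lemma~\ref{lemRoots} it remains to show that $\gamma\Delta=\Delta$ for $\gamma\in\widetilde{\Or}{}^+(N)$. Extend $\gamma$ to the K3 lattice by the identity on the invariant part. Let $\omega$ be the period of the base point. Join $\omega$ to $\gamma\omega$ by a path of periods which are not orthogonal to any nonzero vector of $N$. Along this path we get a family of marked K3 surfaces with Picard lattice $N_0$. Each of them has an Enriques involution, and no $(-2)$-curves. The classes of the two pencils at the base point give a Horikawa equation with smooth branch curve for each of them \cite[VIII.18]{BHPV}. Choosing coordinates continuously we obtain a path of equations, which we may perturb so that it lies in $\cB$.

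By the Torelli theorem for K3 surfaces, $\gamma$ is induced by an isomorphism between the surfaces at the two end points. It respects $\iota$ and both pencils, so it is given by a substitution \eqref{eqSub}. Such a substitution acts on the whole family and permutes the four hyperplanes. Hence it maps vanishing cycles to vanishing cycles, as does parallel transport along the path.
\end{proof}

\begin{notation}
From now on $K$ is a number field and $\oK$ is its algebraic closure in $\C$. The anti-invariant part of the second cohomology with coefficients $\Z_\ell(1)$ gives a representation $\pi_1(\cB_K)\to\Or(N_\ell)$. Its image $G_\ell$ contains $\Gamma$, so it is open in $\Or(N_\ell)$. For $b\in\cB(K)$ we identify $N(Y_b)$ with $N$ along a path and obtain
\[ \rho_{b,\ell}:\Gal(\oK/K)\to G_\ell. \]
\end{notation}

\begin{proposition}\label{prpGal}
\begin{enumerate}
\item Fix $\ell$. For $b$ in a set of density one, $\rho_{b,\ell}$ is surjective and $T(X_b)=N(Y_b)$.
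\item There is an $\ell_0\geq2$ with the following property. For $b$ in a set of density one and for all $\ell>\ell_0$, the image of $\rho_{b,\ell}$ contains $E_1(u)$ and $E_2(u)$ for every $u\in N_{0,\ell}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $G_\ell$ is a compact $\ell$-adic Lie group, $\rho_{b,\ell}$ is surjective outside a thin set, and thin sets have density zero \cite[Sections 10.6 and 13.1]{Ser}. An algebraic class in $N(Y_b)$ is then fixed by an open subgroup of $\Or(N_\ell)$, so it vanishes.

For (2) we use \cite[Theorem 1.1]{Zyw}. It states that for an abelian scheme $A$ over a nonempty open subset of $\Ps^n_K$ there is a constant $C$ such that, for $b$ in a set of density one, the image of $\Gal(\oK/K)$ acting on the torsion of $A_b$ has index at most $C$ in the image of the fundamental group of the base.

The Kuga--Satake construction \cite{Del,And} gives an abelian variety $A'$ over a finite extension $k'$ of $K(\cB)$ such that, for all $\ell$, the $\Gal(\overline{k'}/k')$-module $N\otimes\Q_\ell$ embeds in $\operatorname{End}H^1(A'_{\overline{k'}},\Q_\ell)$. Let $A$ be the Weil restriction of $A'$ to $K(\cB)$, spread out over an open subset of $\cB$. The Galois action on each $N_\ell$ factors through the action on the torsion of $A$. So for $b$ in a set of density one, the image of $\rho_{b,\ell}$ has index at most $C$ in $G_\ell$ for all $\ell$. If $\ell>C$, then this image contains every pro-$\ell$ subgroup of $G_\ell$.

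By Proposition~\ref{prpMon} there is an $m\geq 1$ with $E_i(mN_0)\subset\Gamma$ for $i=1,2$. For $\ell\nmid m$ the groups $E_i(N_{0,\ell})$ are therefore pro-$\ell$ subgroups of $G_\ell$.
\end{proof}

\begin{definition}
Let $b\in\cB(K)$, and let $w$ be a place of $\oK$ of residue characteristic $p\geq11$. We call $w$ a \emph{Coble place} of $b$ if $b$ is integral at $w$ and the only singularity of the reduced branch curve is a node at one of the four fixed points.

For $\ell\neq p$ let $T_{w,\ell}\subset N\otimes\Q_\ell$ be the space of vectors which are fixed, under $\rho_{b,\ell}$, by an open subgroup of the decomposition group of $w$. A \emph{plane} is a two-dimensional subspace of $N\otimes\Q_\ell$. The set of planes carries the $\ell$-adic topology.
\end{definition}

\begin{remark}\label{remCoble}
At a Coble place $X_b$ has potentially good reduction as an algebraic space, by simultaneous resolution \cite{Art}. Hence $N_\ell$ is potentially unramified at $w$. The characteristic polynomial of Frobenius on the cohomology of the special fiber does not depend on $\ell$, and the invariant part is algebraic. So the number of eigenvalues of Frobenius on $N_\ell$ which are roots of unity does not depend on $\ell\neq p$. This number is an upper bound for $\dim T_{w,\ell}$.

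For $\sigma\in\Gal(\oK/K)$ the place $\sigma w$ is again a Coble place, and $T_{\sigma w,\ell}=\rho_{b,\ell}(\sigma)T_{w,\ell}$.
\end{remark}

\begin{proposition}\label{prpPlaces}
Fix a prime $\ell$, a vanishing cycle $\delta\in\Delta$ and a non-isotropic vector $v\in\delta^\perp\otimes\Q_\ell$. Let $\Omega$ be a neighbourhood of the plane $P_0$ spanned by $\delta$ and $v$. Then every $b$ in a set of density one has two Coble places $w$, whose residue characteristics differ from each other and from $\ell$, such that
\begin{enumerate}
\item $T_{w,\ell}$ is contained in a plane belonging to $\Omega$;
\item $\dim T_{w,\ell'}\leq2$ for all $\ell'$ different from the residue characteristic of $w$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Proposition~\ref{prpMon} the closure of $\Gamma_\delta$ contains an open subgroup of $\SO(\delta^\perp\otimes\Q_\ell)$. The space $P_0^\perp$ is nondegenerate of even dimension. So this closure contains an element $\gamma$ which is the identity on $P_0$ and has no root of unity as an eigenvalue on $P_0^\perp$.

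Let $M$ be an even positive integer which kills all roots of unity of degree at most $12$ over $\Q_\ell$. Suppose that $\psi\in\Or(N_\ell)$ satisfies
\begin{equation}\label{eqFrob} \psi^M\equiv\gamma^M \bmod \ell^k. \end{equation}
Fix $k$ large enough. By Hensel's lemma $N\otimes\Q_\ell$ is then the direct sum of a $\psi^M$-stable plane in $\Omega$ and a stable subspace on which $\psi^M-1$ is invertible. If $\psi$ is the image of a Frobenius element at a Coble place $w$, then $\psi^M$ fixes $T_{w,\ell}$. In that case (1) holds, and (2) follows from Remark~\ref{remCoble}. So it suffices to find Coble places with a Frobenius element satisfying \eqref{eqFrob}.

Let $G$ be the image of $G_\ell$ modulo $\ell^k$, and normalize $\As^{12}$ in the corresponding $G$-cover of $\cB_K$. The path which defines $\delta$ singles out a prime divisor $H'$ over $H$. Let $D$ and $I$ be its decomposition group and inertia group. The geometric decomposition group is the image of $\Gamma_\delta$, so it contains the image $\bar\gamma$ of $\gamma$. By the Picard--Lefschetz formula $I$ is generated by the reflection in $\delta$. This reflection commutes with $\gamma$, so every $\psi$ whose image lies in $\bar\gamma I$ satisfies \eqref{eqFrob}.

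Spread out the cover over the integers of $K$, with finitely many primes inverted. Over a dense open subscheme $H_1$ of $H^\circ$ the inertia group along $H'$ is $I$, and $H'\to H$ is an \'etale Galois cover with group $D/I$. Let $p$ be a large prime which splits completely in the field of constants of $H'$, and fix a prime $\mathfrak p$ of $K$ above $p$. By the Chebotarev theorem over finite fields, at least $cp^{11}$ points of $H_1(\F_{\mathfrak p})$ have Frobenius conjugate to $\bar\gamma I$, where $c>0$ does not depend on $p$.

Suppose that $b$ reduces to such a point. Then every place above $\mathfrak p$ is a Coble place, and its Frobenius elements are conjugate in $G$ to elements of $\bar\gamma I$. By Proposition~\ref{prpGal} we may assume that $\rho_{b,\ell}$ is surjective. Then some place above $\mathfrak p$ has a Frobenius element in $\bar\gamma I$.

The condition on $b$ modulo $\mathfrak p$ has density at least $c/2p$. The points of $\Ps^{12}(K)$ are equidistributed modulo any finite set of primes \cite{Pey}, and the sum of $1/p$ over our primes diverges. Hence the points which satisfy the condition for at least two primes $p$ have density one.
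\end{proof}

\section{Dominant rational maps}\label{secMaps}
We start by attaching a sublattice of $N(Y)$ to a rational map.

\begin{lemma}\label{lemLift}
Let $Y=X/\iota$ and $Y'=X'/\iota'$ be complex Enriques surfaces, and let $f:Y\dashrightarrow Y'$ be dominant of degree $d$. Then $f$ lifts to $\tilde f:X\dashrightarrow X'$ with $\tilde f\iota=\iota'\tilde f$. Pull-back embeds $T(X')$ in $T(X)$ with finite index and multiplies the form by $d$.

In particular, if one of $T(X)$ and $T(X')$ has rank $12$, then we obtain an embedding of Hodge structures $f^*:N(Y')\to N(Y)$ which multiplies the form by $d$, and $\Pic(X')\cong N_0$.
\end{lemma}
\begin{proof}
Any blow-up of $X$ is simply connected, so a lift exists. The map $\tilde f\iota$ is another lift, so it equals $\tilde f$ or $\iota'\tilde f$. In the first case $Y$ would dominate $X'$, which is impossible since $p_g(Y)=0$.

Blowing up does not change the transcendental lattice. So $\tilde f$ induces a morphism of Hodge structures $T(X')\to T(X)$ which multiplies the form by $d$. Its image has finite index because $T(X)\otimes\Q$ is irreducible.
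\end{proof}

The next result is the obstruction described in the Introduction.

\begin{proposition}\label{prpRoot}
Let $b\in\cB(K)$ with $T(X_b)=N(Y_b)$. Let $f:Y_b\dashrightarrow Y'$ be a dominant rational map to an Enriques surface, defined over $\oK$. Let $w$ be a Coble place of $b$ of residue characteristic $p$, and let $\ell\neq p$. Then there is a root $\delta'$ of $N(Y')_\ell$ with $f^*\delta'\in T_{w,\ell}$.
\end{proposition}
\begin{proof}
Use $w$ to embed $\oK$ in $\overline{\Q}_p$. We work over a finite extension $L$ of $\Q_p$, which we enlarge when necessary.

We first show that $X'$ has no smooth projective model over $\mathcal O_L$ to which $\iota'$ extends. The equation $t^2=F$ gives a model of $X_b$ with integral special fiber. Compose the valuation of $L(X_b)$ along this fiber with the valuation along the exceptional curve over the node. The resulting valuation is preserved by $\iota$. Since $\iota$ acts by $-1$ on the local coordinates at the node, it acts trivially on the residue field. By Lemma~\ref{lemLift} the restriction of this valuation to $L(X')$ has the same two properties with respect to $\iota'$. So its center on any proper model with an action of $\iota'$ lies in the fixed scheme. On a smooth model the fixed scheme is smooth over $\mathcal O_L$, because $p$ is odd. Its generic fiber is empty, so it is empty. This proves the claim.

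By Remark~\ref{remCoble} and Lemma~\ref{lemLift} we may assume that the Galois action on the $\ell$-adic cohomology of $X'$ is unramified. Since $\Pic(X')\cong N_0$ has no roots, $X'$ has an ample class of square $4$. Matsumoto \cite[Theorem 1.1]{Mat} proved that a K3 surface with unramified $\ell$-adic $H^2$ and an ample class $h$ with $p>h^2+4$ has, after a finite extension, a smooth proper model as an algebraic space. As $p\geq11$ we obtain such a model $\cX'$. Let $X'_0$ be its geometric special fiber, which is a K3 surface.

Suppose that no root of $\Pic(X'_0)$ is orthogonal to the sublattice $\Pic(X')$. The hyperplanes orthogonal to the roots are locally finite in the positive cone. So there is an ample class $h\in\Pic(X')$ which is orthogonal to no root of $\Pic(X_0')$. After finitely many flops of $\cX'$ the class $h$ specializes to a big and nef class \cite[Section 4]{LM}. Each flop changes the specialization map by a reflection in a root. Hence the specialization of $h$ is still orthogonal to no root, and it is ample.

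We now have a smooth projective polarized model whose special fiber is not ruled, and $\iota'^*h=h$. By the theorem of Matsusaka and Mumford \cite[Theorem 2]{MM} the involution $\iota'$ extends to this model. This contradicts the claim.

Therefore some root $\delta'\in\Pic(X'_0)$ is orthogonal to $\Pic(X')$. Its class lies in $N(Y')_\ell$ and is fixed by an open subgroup of the decomposition group. Since $f$ is defined over a number field, $f^*\delta'\in T_{w,\ell}$.
\end{proof}

If $T_{w,\ell}$ were spanned by the vanishing cycle, then $f^*\delta'$ would be a multiple of this cycle. But $\delta^\perp$ has odd rank, so Frobenius has an eigenvalue $\pm1$ on it. For this reason we have to work with planes.

\begin{definition}
Let $z\in R_\ell$ be primitive and let $c\in\Q_\ell^*$. A plane $P$ \emph{excludes} the pair $(z,c)$ if $P\cap R_\ell$ has a basis $v_1,v_2$ such that
\[ \la v_1,z\ra\in\Z_\ell^*,\quad \la v_2,z\ra=0,\quad 2\la v_1,v_2\ra\in\ell\Z_\ell,\quad \la v_2,v_2\ra\notin c\,(1+\ell\Z_\ell)(\Q_\ell^*)^2. \]
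\end{definition}

\begin{lemma}\label{lemExcl}
Suppose that $c\in\ell\Z_\ell$ and that $P$ excludes $(z,c)$. Then there is no $v\in P\cap R_\ell$ with $\la v,z\ra\in c\Z_\ell$ and $\la v,v\ra=c$.
\end{lemma}
\begin{proof}
Write $v=\alpha v_1+\beta v_2$. The first condition gives $\alpha\in c\Z_\ell$. Hence $\la v,v\ra\equiv\beta^2\la v_2,v_2\ra$ modulo $\ell c$. The second condition now gives $\beta^2\la v_2,v_2\ra\in c(1+\ell\Z_\ell)$, a contradiction.
\end{proof}

For large $\ell$ we will use the Galois action to move a given plane into a good position.

\begin{lemma}\label{lemLarge}
Let $\ell$ be odd, let $P$ be a plane, let $z\in R_\ell$ be primitive and isotropic, and let $c\in\Q_\ell^*$. Then there is a $g$ in the group generated by $E_1(N_{0,\ell})$ and $E_2(N_{0,\ell})$ such that $gP$ excludes $(z,c)$.
\end{lemma}
\begin{proof}
We first find a basis $v_1,v_2$ of $P\cap R_\ell$ satisfying the last two conditions of the definition. Take an orthogonal basis $u_1,u_2$. If one of the $\la u_i,u_i\ra$ is not in $c(\Q_\ell^*)^2$, then we are done. Otherwise we may assume that $\la u_2,u_2\ra=\mu^2\la u_1,u_1\ra$ with $\mu\in\Z_\ell$. Choose $\lambda\in\Z_\ell$ such that $1+\lambda^2$ is a unit and not a square. Put $v_2=u_2+\lambda\mu u_1$, so that $\la v_2,v_2\ra=(1+\lambda^2)\la u_2,u_2\ra$. If $\ell\mid\mu$ put $v_1=u_1$. If $\mu$ is a unit put $v_1=\mu u_1-\lambda u_2$, which is orthogonal to $v_2$.

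Since $R_\ell$ is unimodular, there is a $z_1\in R_\ell$ with $\la v_1,z_1\ra=1$ and $\la v_2,z_1\ra=0$. The orthogonal complement of $v_1,v_2,z_1$ is a direct summand of corank at most $3$, so modulo $\ell$ its form has rank at least $6$. It therefore contains a hyperbolic plane and represents $-\la z_1,z_1\ra$. Adding such a vector to $z_1$ gives a primitive isotropic $z_0$ such that $P$ excludes $(z_0,c)$.

It remains to see that our group is transitive on primitive isotropic vectors up to units. Let $\alpha e_1+\beta e_2+u$ be such a vector. Applying $E_2(u')$ replaces $\beta$ by $\beta+(u,u')-\frac12\alpha(u',u')$, which is a unit for a suitable $u'$. If $\beta$ is a unit, then $E_1(u/\beta)$ maps the vector to $\beta e_2$.
\end{proof}

For the finitely many remaining $\ell$ we will prescribe the planes by means of Proposition~\ref{prpPlaces}.

\begin{lemma}\label{lemSmall}
Let $\ell$ be any prime. There are finitely many neighbourhoods $\Omega_1,\dots,\Omega_r$ as in Proposition~\ref{prpPlaces} with the following property. For every primitive $z\in R_\ell$ and every $c\in\Q_\ell^*$ there is an $i$ such that all planes in $\Omega_i$ exclude $(z,c)$.
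\end{lemma}
\begin{proof}
Fix $(z,c)$. Since $\Delta$ spans $R$, there is a $\delta\in\Delta$ such that $\la\delta,z\ra$ is a unit. On the subspace of $N\otimes\Q_\ell$ orthogonal to $\delta$ and $z$ the form has rank at least $8$, so it represents all of $\Q_\ell^*$. Choose a primitive $v\in R_\ell$ in this subspace with $\la v,v\ra\in\ell c(\Q_\ell^*)^2$. As $\la\delta,\delta\ra=-1$, the vectors $\delta,v$ span a direct summand of $R_\ell$. The corresponding plane $P_0$ excludes $(z,c)$.

Let $(P,z')$ be close to $(P_0,z)$. Take a basis $v_1,v_2$ of $P\cap R_\ell$ close to $\delta,v$, and correct $v_2$ by a small multiple of $v_1$ so that it is orthogonal to $z'$. The valuation of $\la v_2,v_2\ra$ equals that of $\la v,v\ra$. Hence $P$ excludes $(z',c')$ whenever the valuations of $c'$ and $c$ have the same parity. The lemma follows because the set of primitive vectors is compact.
\end{proof}

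\begin{theorem}\label{thmLattice}
For $b\in\cB(K)$ in a set of density one, we have $T(X_b)=N(Y_b)$ and the following holds. If $f:Y_b\dashrightarrow Y'$ is a dominant rational map to a complex Enriques surface, then $f^*N(Y')=nN(Y_b)$ for a positive integer $n$.
\end{theorem}
\begin{proof}
We require that $b$ satisfies Proposition~\ref{prpGal}(2) and, for each $\ell\leq\ell_0$, Proposition~\ref{prpGal}(1) and Proposition~\ref{prpPlaces} for each of the sets $\Omega_i$ of Lemma~\ref{lemSmall}. These are finitely many conditions of density one.

Spread out $Y'$, $f$ and a resolution of $\tilde f$ over a smooth connected $\oK$-variety. After shrinking it, $f^*$ is a map from a local system to the constant system $N(Y_b)$, so its image is constant. Hence we may assume that $Y'$ and $f$ are defined over $\oK$.

Let $d=\deg f$ and fix a prime $\ell$. Let $k$ be the integer such that $R'=\ell^{-k}f^*R(Y')_\ell$ is contained in $R_\ell$ but not in $\ell R_\ell$. Put $c=-d\ell^{-2k}$. The restriction of $\la\,,\ra$ to $R'$ is $c$ times a unimodular form, so $c\in\Z_\ell$. We claim that $c$ is a unit.

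Suppose that $c\in\ell\Z_\ell$, and choose $z\in R'\setminus\ell R_\ell$. If $\ell$ is odd, then $R'$ is spanned by isotropic vectors and we take $z$ isotropic. We show that there are a Coble place $w$, of residue characteristic different from $\ell$, and a plane $P\supset T_{w,\ell}$ which excludes $(z,c)$.

If $\ell\leq\ell_0$, then this follows from Lemma~\ref{lemSmall} and the choice of $b$. Suppose that $\ell>\ell_0$. One of the two places which Proposition~\ref{prpPlaces} gives for the prime $2$ has residue characteristic different from $\ell$. Call it $w_0$, and choose a plane $P_1\supset T_{w_0,\ell}$. By Lemma~\ref{lemLarge} and Proposition~\ref{prpGal}(2) there is a $\sigma\in\Gal(\oK/K)$ such that $P=\rho_{b,\ell}(\sigma)P_1$ excludes $(z,c)$. Then we take $w=\sigma w_0$.

Let $\delta'$ be the root given by Proposition~\ref{prpRoot} for the place $w$, and put $v=\ell^{-k}f^*\delta'$. By Lemma~\ref{lemRoots} we have $v\in P\cap R'$. Hence $\la v,z\ra\in c\Z_\ell$ and $\la v,v\ra=c$. This contradicts Lemma~\ref{lemExcl}, and proves the claim.

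It follows that $R'$ is unimodular, so $R'=R_\ell$. Thus $\ell^{-k}f^*$ is an isomorphism $R(Y')_\ell\to R_\ell$ which multiplies the form by a unit. For $\ell=2$ it preserves characteristic vectors. By Lemma~\ref{lemRoots}(2) we get $f^*N(Y')_\ell=\ell^kN_\ell$. Since this holds for every $\ell$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain} and Corollary~\ref{corFields}]
Let $Y=Y_b$ with $b$ as in the previous proof. A smooth projective surface $S$ dominated by $Y$ has $p_g=q=0$ and Kodaira dimension at most $0$. So $S$ is rational or birational to an Enriques surface $Y'$. In the second case $f^*N(Y')=nN(Y)$. Comparing discriminants gives $\deg f=n^2$. Hence $\frac1nf^*$ is a Hodge isometry, and $Y'\cong Y$. This proves (1). Corollary~\ref{corFields} follows, since a curve dominated by $Y$ is rational.

Now let $f$ be a dominant self-map of $Y$. We show that $n$ is odd. The map $f$ is defined over a finitely generated field, so $f^*$ commutes with an open subgroup of $G_2$. Therefore $f^*=\pm n$ on $N(Y)$.

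Let $\pi:\tilde Y\to Y$ be a sequence of blow-ups such that $g=f\pi$ is a morphism. By Lemma~\ref{lemLift} both $\pi$ and $g$ are isomorphisms on fundamental groups. Let $\Z^-$ be the nontrivial local system of rank one. On both $Y$ and $\tilde Y$ the group $H_1(\,\cdot\,,\Z^-)=H_1(\Z/2,\Z^-)$ vanishes. So $H^2(\,\cdot\,,\Z^-)$ is torsion-free, and $H^3(\,\cdot\,,\Z^-)=0$ by Poincar\'e duality.

Let $\epsilon$ generate $H^1(Y,\Z/2)$. Then $g^*\epsilon^2=\pi^*\epsilon^2$, and this class is nonzero because $H^2(\Z/2,\Z/2)$ injects in $H^2(\tilde Y,\Z/2)$. Lift $\epsilon^2$ to a class $u\in H^2(Y,\Z^-)$. The pull-back of $u$ to $X_b$ lies in $N(Y)=T(X_b)$. So $g^*u\mp n\pi^*u$ vanishes on the double cover of $\tilde Y$. It is therefore torsion, hence zero. Reducing modulo $2$ we find that $n$ is odd.

Conversely, $Y$ has a genus one fibration whose generic fiber carries a divisor $D$ of degree $2$. Send a point $Q$ of this fiber to the point linearly equivalent to $(2m+1)Q-mD$. This is a self-map of degree $(2m+1)^2$.
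\end{proof}

\begin{proof}[Proof of Corollary~\ref{corGeneral}]
A very general Enriques surface is isomorphic to $Y_b$ for a point $b\in\cB(\C)$ with algebraically independent coordinates. Then $T(X_b)=N(Y_b)$. A dominant map $f:Y_b\dashrightarrow Y'$ to an Enriques surface spreads out over a smooth connected $\overline{\Q}$-variety which dominates $\cB$. After shrinking it, the image of $f^*$ is a local subsystem. A set of density one is Zariski dense, so we can specialize to a point where Theorem~\ref{thmMain} and Theorem~\ref{thmLattice} hold. Hence $f^*N(Y')=nN(Y_b)$ with $n$ odd, and both properties follow as before.

Suppose now that an Enriques surface $Y'$ dominates $Y$. By Lemma~\ref{lemLift} their periods differ by a rational similitude of $N$. There are only countably many of these. So if $Y$ is very general, then $Y'$ is one of the surfaces just treated, and $Y\cong Y'$.
\end{proof}

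\begin{remark}
Let $\omega$ be the period of a surface $Y$ as in Theorem~\ref{thmMain}. No point of the dense orbit $\Or(N\otimes\Q)\omega$ is orthogonal to a root. So this orbit consists of periods of Enriques surfaces, and infinitely many isomorphism classes occur. The corresponding isogenies between the K3 covers are induced by algebraic cycles \cite{Bus}. Theorem~\ref{thmMain} shows that $Y$ dominates none of these surfaces except itself.
\end{remark}

\begin{remark}
Our method says nothing about rational maps between the K3 covers which do not commute with the involutions. Over a number field it also does not determine the Enriques surfaces which dominate $Y$, since we do not control their Coble places.
\end{remark}

We finish with Enriques surfaces for which the conclusion of Theorem~\ref{thmMain} fails.

\begin{example}
Let $C_1,C_2$ be non-isogenous elliptic curves, and let $a_i\in C_i$ be points of order two. The map $(Q_1,Q_2)\mapsto(Q_1+a_1,-Q_2+a_2)$ induces Lieberman's fixed point free involution on the Kummer surface of $C_1\times C_2$. Let $Y$ be the quotient. An isogeny $C_1\to C_1'$ of odd degree induces a dominant rational map from $Y$ to the Enriques surface built from $C_1'\times C_2$. A Kummer surface arises from only finitely many abelian surfaces \cite{HLOY}. Hence $Y$ dominates infinitely many pairwise non-isomorphic Enriques surfaces.
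\end{example}

\end{document}
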